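\documentclass[11pt, a4paper, oneside]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\id}{\mathrm{id}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\res}{\mathord{\restriction}}
\newcommand{\cat}{{}^{\frown}}
\newcommand{\eps}{\varepsilon}

\title{A Borel maximal finitely periodic group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A group of permutations of $\N$ is finitely periodic if each of its non-identity elements has only finitely many finite orbits.
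We construct an $F_\sigma$ maximal finitely periodic group, answering a question of Mejak and Schrittesser.
The group is freely generated by a closed set and is maximal even among cofinitary groups.
Its complexity is optimal: no maximal finitely periodic group is $G_\delta$.
\end{abstract}

\maketitle

\section{Introduction}\label{s.intro}

{\bf (A)} Let $S_\infty$ be the Polish group of all permutations of $\N$.
A permutation $g$ is \emph{finitely periodic} if $\langle g\rangle$ has only finitely many finite orbits, and a group $\G\leq S_\infty$ is \emph{finitely periodic} if all its elements other than the identity are.
A finitely periodic group which is not properly contained in another one is a \emph{maximal finitely periodic group}, or \emph{mpg}.

These groups were introduced by Mejak and Schrittesser \cite{mejak-schrittesser}, following a suggestion of Bianchi.
They form a subclass of the \emph{cofinitary} groups, those whose non-identity elements have finitely many fixed points (see \cite{cameron}).
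In a torsion-free cofinitary group, a non-identity element has finitely many orbits of each finite size.
Finite periodicity asks for one bound on the orbits of all finite sizes together.

\medskip

{\bf (B)} Zorn's lemma provides both mpgs and maximal cofinitary groups (\emph{mcg}s), but gives no information on how simple they can be.

For mcgs much is known.
They are uncountable by results of Truss \cite{truss} and Adeleke \cite{adeleke}, and Kastermans showed that they are never $K_\sigma$ \cite{kastermans-complexity} and have finitely many orbits \cite{kastermans-isomorphism}.
Assuming that every set is constructible, Gao and Zhang \cite{gao-zhang} found an mcg with a co-analytic set of generators, and Kastermans \cite{kastermans-complexity} found a co-analytic mcg.
Horowitz and Shelah \cite{horowitz-shelah} then proved outright that there is a Borel mcg.
Schrittesser \cite{schrittesser-constructing} obtained an arithmetical one, and the complexity was lowered further as follows.

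\begin{theorem}[\cite{mejak-schrittesser}]\label{t.ms}
There is an $F_\sigma$ mcg which is freely generated by a closed set.
\end{theorem}

The proof of Theorem \ref{t.ms} begins with an action which preserves each piece of a partition of $\N$ into finite sets, and alters it in a sparse set of places.
The resulting group is not finitely periodic.
Mejak and Schrittesser proved that an mpg has finitely many orbits \cite[Theorem~4.6]{mejak-schrittesser}, and asked whether there is a Borel mpg \cite[Question~4.5]{mejak-schrittesser}.
Our main result gives a positive answer, and at the same time strengthens Theorem \ref{t.ms}.

\begin{theorem}\label{t.mpg}
There is an $F_\sigma$ finitely periodic group, freely generated by a closed set, which is an mcg. In particular, there is an $F_\sigma$ mpg.
\end{theorem}

As noted in \cite{mejak-schrittesser}, a theorem of Dudley \cite{dudley} prevents an uncountable \emph{free} subgroup of $S_\infty$ from being $G_\delta$.
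We show that the complexity in Theorem \ref{t.mpg} is optimal among all mpgs, and that the analogue of Kastermans' $K_\sigma$ theorem holds.

\begin{theorem}\label{t.lower}
No mpg is $G_\delta$, and no mpg is contained in a $K_\sigma$ subset of $\N^\N$.
\end{theorem}

The outline of the proof of Theorem \ref{t.mpg} is due to Horowitz and Shelah.
One takes free generators indexed by the reals and lets each real code a sparse set of changes to its own generator, so that every permutation comes to agree infinitely often with an element of the group.
We also use the almost disjoint coding and the accompanying dichotomy of \cite{schrittesser-compactness}, in the role they have in \cite{mejak-schrittesser}.

The new difficulty is that a finite orbit can be arbitrarily long, so it can pass through several altered places however far apart they are.
We replace the finite pieces by infinite trees, and make the changes in such a way that, outside a finite set, a periodic path can only do two things: move towards a root, or jump from a root along a coded pair.
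We then require that each real disagree with the labels found just below the targets of its jumps.
This bounds the distance between consecutive jumps, and so reduces long orbits to short ones.

\medskip

{\bf (C)} Section \ref{s.notation} fixes terminology for words and paths.
In \S\ref{ss.forest} we describe the initial action and in \S\ref{ss.links} the changes made to it; in \S\ref{ss.orbits} we show that the resulting group is free and finitely periodic.
Maximality and definability are proved in \S\ref{s.main}, where Theorem \ref{t.mpg} is obtained in a somewhat stronger form (Theorem \ref{t.main}).
Theorem \ref{t.lower} is proved in \S\ref{s.lower}, and \S\ref{s.questions} contains some questions.

\section{Notation and Preliminaries}\label{s.notation}

{\bf (A)} We work with the group $\Sym(\Omega)$ of permutations of a countably infinite set $\Omega$, which any enumeration of $\Omega$ identifies with $S_\infty$.
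Both $\Sym(\Omega)$ and $\Omega^\Omega$ carry the topology of pointwise convergence.
For a finite binary string $u$ we write $|u|$ for its length, and $u\subseteq x$ means that $u$ is an initial segment of the string or real $x$.

Let $\bF$ be the free group on the set $2^\N$.
A \emph{letter} is an expression $x^\eps$ with $x\in2^\N$ and $\eps\in\{-1,1\}$.
Given permutations $g_x\in\Sym(\Omega)$ for $x\in 2^\N$, we write $w\mapsto w[g]$ for the homomorphism $\bF\to\Sym(\Omega)$ which sends $x$ to $g_x$.
Words act from right to left.

\medskip

{\bf (B)} As in \cite[\S2]{fst}, we follow the action of a word one letter at a time.
A \emph{step} is a pair $(v,a)$ consisting of a point $v\in\Omega$ and a letter $a$.
It \emph{starts} at $v$ and \emph{ends} at $a[g](v)$, and its \emph{reverse} is the step $(a[g](v),a^{-1})$.
For a word $w=a_m\cdots a_1$, the \emph{$w$-path} of $v_0$ is the sequence $v_0,\dots,v_m$ given by $v_i=a_i[g](v_{i-1})$, together with its steps $(v_{i-1},a_i)$.
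If $w$ is reduced, no step of this path is immediately followed by its reverse.

Suppose $w$ is cyclically reduced, of length $m\geq1$, and $O$ is a finite orbit of $w[g]$.
Applying $w$ over and over to a point of $O$ gives a periodic path, the \emph{circuit} of $O$, in which again no step is followed by its reverse.
If $v$ lies on this circuit, then $(a_i\cdots a_1)[g]^{-1}(v)\in O$ for some $i<m$.
So each point lies on the circuits of at most $m$ orbits, and we obtain:

\begin{fact}\label{f.circuit}
If one finite set meets the circuits of all finite orbits of $w[g]$, then $w[g]$ is finitely periodic.
\end{fact}

\section{Coding into an action on a forest}\label{s.coding}

We define two families of permutations indexed by $2^\N$.
The first, $c_x$, depends continuously on $x$ and acts on a forest.
The second, $g_x$, is obtained from $c_x$ by carrying out instructions read from $x$.

\subsection{The forest}\label{ss.forest}

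Let $n\geq1$. An \emph{address of rank $n$} is a possibly empty sequence
\[
\alpha=\big((u_1,\eps_1),\dots,(u_m,\eps_m)\big),
\]
where $u_i$ is a binary string of length $n^2+i$ and $\eps_i\in\{-1,1\}$, such that
\begin{equation}\label{e.reduced}
\text{there is no $i<m$ with $u_i\subseteq u_{i+1}$ and $\eps_{i+1}=-\eps_i$.}
\end{equation}
We call the pairs $(u_i,\eps_i)$ the \emph{entries} of $\alpha$.
Let $D_n$ be the number of addresses of rank $n$ with at most $n$ entries.

We shall choose pairwise disjoint finite sets $R_n$, for $n\geq 1$, whose elements are the \emph{roots of rank $n$}.
A \emph{point} is an expression $r\cat\alpha$, where $r$ is a root and $\alpha$ is an address of the same rank $n$.
If $\alpha$ has $m$ entries, the \emph{height} of this point is
\[
\hgt(r\cat\alpha)=n^2+m.
\]
Roots are identified with the points whose address is empty.
Any other point has a \emph{predecessor}, obtained by deleting its last entry.

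The set of points of height less than $n^2$ is finite and depends only on $R_1,\dots,R_{n-1}$.
We can therefore choose the sets $R_n$ recursively so that
\begin{equation}\label{e.many}
|R_n|>|\{v:\hgt(v)<n^2\}|+nD_n .
\end{equation}
Let $\Omega$ be the set of all points. It has finitely many points of each height.

\begin{definition}\label{d.c}
For $x\in2^\N$, $\eps\in\{-1,1\}$ and a point $v$ of height $h$, let
\[
c_x^\eps(v)=
\begin{cases}
\text{the predecessor of $v$} & \text{if $v$ has last entry $(x\res h,-\eps)$,}\\
v\cat\big(x\res(h+1),\eps\big) & \text{otherwise.}
\end{cases}
\]
\end{definition}

The value in the second case satisfies \eqref{e.reduced}, precisely because the first case does not apply.
Moreover $c_x^{-\eps}(c_x^\eps(v))=v$.
This is immediate in the second case.
In the first case, \eqref{e.reduced} says that the predecessor of $v$ does not have last entry $(x\res(h-1),\eps)$, so $c_x^{-\eps}$ appends $(x\res h,-\eps)$ to it.
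Thus $c_x=c_x^1$ is a permutation of $\Omega$ with inverse $c_x^{-1}$.
Note that $c_x^\eps(v)$ depends only on $x\res(\hgt(v)+1)$.

\subsection{Coding links}\label{ss.links}

A \emph{link} is a pair $e=(r,p)$, where $r$ is a root and $p$ is a point with $\hgt(p)\geq\hgt(r)$.
Its \emph{rank} is the rank of $r$.
It is \emph{internal} if $p=r\cat\alpha$ for some $\alpha$, which we then call the address of $e$.

For links $e,e'$ we write $e\prec e'$ if both are internal, $e$ has smaller rank than $e'$, and their addresses have the form
\[
\big((u_1,\eps_1),\dots,(u_m,\eps_m)\big)\quad\text{and}\quad\big((u'_1,\eps_1),\dots,(u'_m,\eps_m)\big)
\]
with $u_i\subseteq u_i'$ for all $i$.
This relation plays the part of the order $<_0$ in \cite{mejak-schrittesser}.

Assign to each link $(r,p)$ an even number greater than $\hgt(p)+1$, its \emph{index}, so that distinct links have distinct indices.
Also fix an enumeration $(t_n)_{n\geq1}$ of all finite binary strings with $|t_n|\leq n$.

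\begin{definition}[Active links]\label{d.active}
Let $x\in2^\N$. We define the links which are \emph{active for $x$} by recursion on their indices.
Let $e=(r,p)$ have index $j$ and rank $n$, and suppose that exactly $k$ links of index less than $j$ are active for $x$.
Then $e$ is active for $x$ if and only if $x(j)=1$ and the following hold.
\begin{enumerate}[label=(A\arabic*),ref=A\arabic*]
\item\label{A.code} If $k\geq1$ and $i$ is the largest index of these $k$ links, then $x\res(i+1)\subseteq t_n$.
\item\label{A.incoherent} None of these $k$ links $e'$ satisfies $e'\prec e$.
\item\label{A.avoid} None of the last $k+1$ entries $(u,\eps)$ of $p$ satisfies $u\subseteq x$. (If $p$ has fewer entries, this refers to all of them.)
\end{enumerate}
\end{definition}

Condition \eqref{A.code} will keep the links of different reals apart, \eqref{A.incoherent} will control short circuits, and \eqref{A.avoid} long ones.
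The odd bits of $x$ name no links; they provide the freedom needed to satisfy \eqref{A.avoid}.

By induction on $j$, whether the link of index $j$ is active for $x$ depends only on $x\res(j+1)$.
Since $|t_n|\leq n$, condition \eqref{A.code} implies:
\begin{equation}\label{e.growth}
\parbox{0.82\textwidth}{The rank of a link active for $x$ exceeds the index of every earlier link active for $x$.}
\end{equation}
In particular, the ranks of the links active for $x$ increase strictly with their indices.

Let $(r,p)$ be active for $x$. Its \emph{companions} (with respect to $x$) are
\begin{equation}\label{e.companions}
\begin{aligned}
q&=c_x^{-1}(p)=p\cat\big(x\res(\hgt(p)+1),-1\big),\\
s&=c_x(r)=r\cat\big(x\res(\hgt(r)+1),1\big),
\end{aligned}
\end{equation}
where the formula for $q$ holds by \eqref{A.avoid}.
The heights of $r,p,q,s$ lie in the interval $[\hgt(r),\hgt(p)+1]$, which we call the \emph{span} of the link.
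By \eqref{e.growth}, distinct links active for $x$ have disjoint spans.

\begin{definition}\label{d.g}
For $x\in2^\N$, let
\[
g_x(r)=p\quad\text{and}\quad g_x(q)=s
\]
whenever $(r,p)$ is active for $x$ and has companions $q,s$.
At all other points let $g_x$ agree with $c_x$.
Finally, let $\G=\{w[g]:w\in\bF\}$.
\end{definition}

Each $g_x$ is the composition of $c_x$ with the product of the disjoint transpositions $(r\;q)$, so it is a permutation.
From now until the end of \S\ref{s.main}, steps and paths refer to the permutations $g_x$.
A step $(v,x^\eps)$ ends at $c_x^\eps(v)$ unless it is one of the four \emph{altered} steps
\begin{equation}\label{e.altered}
(r,x),\qquad (p,x^{-1}),\qquad (q,x),\qquad (s,x^{-1})
\end{equation}
belonging to a link active for $x$. These end at $p$, $r$, $s$ and $q$, respectively.

\subsection{Finite orbits}\label{ss.orbits}

In the forest, every point other than a root has one distinguished direction, namely towards its predecessor.
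The next definition adapts this to the altered action.

\begin{definition}\label{d.principal}
A \emph{jump} is a step $(r,x)$ such that some link $(r,p)$ is active for $x$.
A step $(v,x^\eps)$ is \emph{principal} if it is a jump or if $v$ has last entry $(x\res\hgt(v),-\eps)$.
\end{definition}

\begin{lemma}\label{l.steps}~
\begin{enumerate}[label=\textup{(\alph*)},ref=\alph*]
\item\label{steps.a} If a step is not principal, then it raises the height by at most $1$, and its reverse is principal.
\item\label{steps.b} If a step is principal and its reverse is not, then it is a jump or it leads from a point to its predecessor.
\end{enumerate}
\end{lemma}

\begin{proof}
For unaltered steps, both statements follow from Definition \ref{d.c}: a principal one deletes the last entry, while a non-principal one appends an entry which makes its reverse principal.

Now consider the steps in \eqref{e.altered}.
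By \eqref{e.companions}, the steps $(q,x)$ and $(s,x^{-1})$ are both principal.
Each is the reverse of the other, so neither statement concerns them.
The step $(r,x)$ is a jump.
The step $(p,x^{-1})$ does not raise the height, and its reverse is a jump.
\end{proof}

To obtain uniqueness of principal steps, we restrict to finitely many reals and discard finitely many points.

\begin{definition}\label{d.settles}
Let $\bar x=(x_1,\dots,x_k)$ be a tuple of distinct reals.
We say $N\in\N$ \emph{settles} $\bar x$ if there is $d\leq N$ such that the strings $x_i\res d$ are distinct and, for each $i$, either some link with index in $[d,N)$ is active for $x_i$, or no link with index at least $N$ is active for $x_i$.
\end{definition}

Every sufficiently large $N$ settles $\bar x$: choose $d$ first, and then take $N\geq d$ above the least index $\geq d$ of a link active for $x_i$, for each $i$ for which there is one.
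By a step or path \emph{over $\bar x$} we mean one which uses only the letters $x_i^{\pm1}$.

\begin{lemma}[Persistence]\label{l.persistence}
Suppose $N$ settles $\bar x$.
\begin{enumerate}[label=\textup{(\alph*)},ref=\alph*]
\item\label{pers.a} If $n^2\geq N$, at most one jump over $\bar x$ starts in $R_n$.
\item\label{pers.b} If $\hgt(v)\geq N$, at most one principal step over $\bar x$ starts at $v$.
\item\label{pers.c} Suppose two consecutive steps of a path over $\bar x$ meet at a point of height at least $N$, and the second is not the reverse of the first.
If the reverse of the first step is principal, then the second step is not principal, and its reverse is principal.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $d$ be as in Definition \ref{d.settles}.

\eqref{pers.a} Suppose a link of rank $n$ is active for $x_i$.
Its index exceeds $n^2\geq N$, so some link with index in $[d,N)$ is also active for $x_i$.
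By \eqref{A.code} we get $x_i\res d\subseteq t_n$, which determines $i$.
By \eqref{e.growth}, only one link of rank $n$ is active for $x_i$.

\eqref{pers.b} If $v$ is a root, the principal steps starting at $v$ are jumps, and \eqref{pers.a} applies.
Otherwise let $(u,\delta)$ be the last entry of $v$.
If $(v,x_i^\eps)$ is principal, then $\eps=-\delta$ and $u\subseteq x_i$.
Since $|u|=\hgt(v)\geq d$, this determines $i$.

\eqref{pers.c} The second step and the reverse of the first are distinct steps starting at the same point.
So the second is not principal by \eqref{pers.b}, and its reverse is principal by Lemma \ref{l.steps}\eqref{steps.a}.
\end{proof}

\begin{lemma}[Finite Periodicity]\label{l.periodic}
For every non-trivial $w\in\bF$, the permutation $w[g]$ is finitely periodic.
Hence $\G$ is a finitely periodic group, freely generated by the $g_x$.
\end{lemma}

\begin{proof}
The second statement follows from the first, since the identity is not finitely periodic.
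For the first, we may conjugate $w$ and assume that it is cyclically reduced, of length $m\geq1$.
Let $\bar x$ list the distinct reals occurring in $w$.

Call a link \emph{exceptional} if, for some $x$ in $\bar x$, it is active for $x$ and one of the following holds:
\begin{enumerate}[label=(\roman*),ref=\roman*]
\item\label{exc.early} it is among the first $m$ links active for $x$;
\item\label{exc.short} it is internal, say of rank $n$, and its address is
\[
\big((y_1\res(n^2+1),\eps_1),\dots,(y_\ell\res(n^2+\ell),\eps_\ell)\big)
\]
for some $\ell<m$, some signs $\eps_i$, and some $y_1,\dots,y_\ell$ from $\bar x$.
\end{enumerate}
Fix $x$, $\ell$, the $y_i$ and the $\eps_i$.
If two links active for $x$ were as in \eqref{exc.short}, the earlier would be $\prec$-below the later, contrary to \eqref{A.incoherent}.
There are finitely many choices of these data, so there are only finitely many exceptional links.

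Choose $N\geq m^2$ which settles $\bar x$ and exceeds the heights of the roots of all exceptional links.
By Fact \ref{f.circuit}, it suffices to show that the circuit of each finite orbit of $w[g]$ contains a point of height less than $N$.
Suppose some circuit does not.

If one of its steps has a principal reverse, we apply Lemma \ref{l.persistence}\eqref{pers.c} all the way round and find that none of its steps is principal.
In that case we reverse the circuit, replacing $w$ by $w^{-1}$.
So we may assume that no step of the circuit has a principal reverse.
By Lemma \ref{l.steps}, every step is then principal, and is either a jump or a move to the predecessor.
Since the circuit is periodic, it contains a jump.

Consider any of its jumps $(r,x)$, along a link $(r,p)$ of rank $n$.
This link is not exceptional, since $\hgt(r)\geq N$.
Write $p=r'\cat\alpha$, and let $\ell$ be the number of entries of $\alpha$.
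The next $\ell$ steps delete these entries one by one, and the step after them is a jump from $r'$.
A principal step with letter $y^{\pm1}$ deletes an entry $(u,\eps)$ only if $u\subseteq y$.
Thus each string in $\alpha$ is an initial segment of a real from $\bar x$.

We claim that $\ell<m$.
The letters along the circuit repeat with period $m$, so the $m$-th step after our jump again has the letter $x$.
If $\ell\geq m$, this step deletes the $m$-th entry of $p$ from the end, whose string is therefore an initial segment of $x$.
But at least $m$ links active for $x$ precede $(r,p)$, because \eqref{exc.early} fails.
This contradicts \eqref{A.avoid} and proves the claim.

As $n^2\geq N\geq m^2$, we obtain
\[
\hgt(r')=\hgt(p)-\ell>n^2-m\geq(n-1)^2 .
\]
So the rank of $r'$ is at least $n$.
Thus the ranks of successive jumps do not decrease, and by periodicity they are all equal.
By Lemma \ref{l.persistence}\eqref{pers.a} it follows that $r'=r$.
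But then $(r,p)$ satisfies \eqref{exc.short}, so it is exceptional, a contradiction.
\end{proof}

\section{An $F_\sigma$ maximal finitely periodic group}\label{s.main}

We now show that the group $\G$ of Definition \ref{d.g} has the remaining properties promised in the introduction.

\begin{theorem}\label{t.main}
The group $\G$ is finitely periodic and is freely generated by $\{g_x:x\in2^\N\}$. Moreover:
\begin{enumerate}[label=\textup{(\Roman*)},ref=\Roman*]
\item\label{main.meet} Every injection $f\colon\Omega\to\Omega$ agrees with some element of $\G$ on an infinite set.
\item\label{main.def} As subsets of $\Omega^\Omega$, the set $\{g_x:x\in2^\N\}$ is closed and $\G$ is $F_\sigma$.
\end{enumerate}
\end{theorem}

This implies Theorem \ref{t.mpg}.
Indeed, let $f$ belong to a cofinitary group containing $\G$.
By \eqref{main.meet}, there is $h\in\G$ such that $h^{-1}f$ has infinitely many fixed points, and so $f=h\in\G$.
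Thus $\G$ is an mcg.
Since finitely periodic groups are cofinitary, $\G$ is also an mpg.

The first sentence of Theorem \ref{t.main} is Lemma \ref{l.periodic}.
We prove the other two parts in turn.

\begin{proof}[Proof of Theorem \ref{t.main}\eqref{main.meet}]
Fix an injection $f$.
For each $n\geq1$ we choose $r_n\in R_n$ such that $e_n=(r_n,f(r_n))$ is a link with the following property:
\begin{equation}\label{e.popular}
\parbox{0.82\textwidth}{If $e_n$ is internal and its address $\alpha$ has at most $n$ entries, then $f(r)=r\cat\alpha$ for more than $n$ roots $r\in R_n$.}
\end{equation}
This is possible by \eqref{e.many}.
Indeed, as $f$ is injective, $(r,f(r))$ is a link for more than $nD_n$ roots $r\in R_n$.
If one of these links is not internal, or has an address with more than $n$ entries, choose it.
Otherwise more than $n$ of them have the same address, and we choose one of those.

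We distinguish two cases, as in \cite{schrittesser-compactness} and \cite{mejak-schrittesser}.

\medskip

\noindent\emph{Case 1: There is a string $\sigma$ such that for every $n$ with $\sigma\subseteq t_n$ there is $n'$ with $\sigma\subseteq t_{n'}$ and $e_n\prec e_{n'}$.}

Then there is an infinite chain $e_{n_0}\prec e_{n_1}\prec\cdots$.
Taking unions of the strings in corresponding entries, we find $m\geq0$, reals $y_1,\dots,y_m$ and signs $\eps_1,\dots,\eps_m$ such that for each $n\in\{n_0,n_1,\dots\}$ the address of $e_n$ is
\[
\alpha_n=\big((y_1\res(n^2+1),\eps_1),\dots,(y_m\res(n^2+m),\eps_m)\big).
\]
Let $w=y_m^{\eps_m}\cdots y_1^{\eps_1}$.
We show that $f$ and $w[g]$ agree at some point of $R_n$ for every such $n\geq m$.

For $r\in R_n$ and $0\leq i\leq m$, let $v_i(r)$ be the point with root $r$ whose address consists of the first $i$ entries of $\alpha_n$.
Fix $1\leq i\leq m$.
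By \eqref{e.reduced}, the point $v_{i-1}(r)$ does not have last entry $(y_i\res(n^2+i-1),-\eps_i)$.
Hence
\[
c_{y_i}^{\eps_i}(v_{i-1}(r))=v_i(r),
\]
and the step $(v_{i-1}(r),y_i^{\eps_i})$ is not of the third or fourth kind in \eqref{e.altered}.
If this step is altered, it belongs to a link active for $y_i$ whose span contains $n^2+i-1$.
There is at most one such link, and $v_{i-1}(r)$ must be its first coordinate if $\eps_i=1$, and its second if $\eps_i=-1$.
So the step is altered for at most one $r\in R_n$.

It follows that $w[g](r)=r\cat\alpha_n$ for all but at most $m$ roots $r\in R_n$.
By \eqref{e.popular}, we have $f(r)=r\cat\alpha_n$ for more than $n\geq m$ roots $r\in R_n$.
So $f$ and $w[g]$ agree somewhere on $R_n$, as required.

\medskip

\noindent\emph{Case 2: For every string $\sigma$ there is $n$ with $\sigma\subseteq t_n$ such that $e_n\not\prec e_{n'}$ whenever $\sigma\subseteq t_{n'}$.}

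We build strings $\sigma_0\subseteq\sigma_1\subseteq\cdots$ and numbers $n_0,n_1,\dots$ such that $n_k$ is as in the case hypothesis for $\sigma_k$.
We arrange that for every real $x\supseteq\sigma_k$, the links of index less than $|\sigma_k|$ which are active for $x$ are exactly $e_{n_0},\dots,e_{n_{k-1}}$, in increasing order of index, and that the last of them has index $|\sigma_k|-1$ if $k\geq1$.

Let $\sigma_0$ consist of ten zeros.
Given $\sigma_k$, put $L=|\sigma_k|$, so that $L\geq10$ and $L\geq k$.
Choose $n=n_k$ by the case hypothesis, let $p=f(r_n)$, and let $j$ be the index of $e_n$.
Since $n\geq|t_n|\geq L$, we have $j>\hgt(p)\geq L^2$.

For each odd $o$ in $[L,L^2-L)$, let $z_o$ be the real which extends $\sigma_k$ and whose only further $1$ is at position $o$.
There are at least $k+2$ such $o$.
The strings in the last $k+1$ entries of $p$ have length at least $\hgt(p)-k\geq L^2-L$, so each of them is an initial segment of at most one $z_o$.
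Choose $o$ such that none of them is an initial segment of $z_o$, and let
\[
\sigma_{k+1}=(z_o\res j)\cat 1 .
\]

Let $x\supseteq\sigma_{k+1}$.
No link with index in $[L,j)$ is active for $x$, because $x$ vanishes at the even positions of this interval.
We check that $e_n$ is active for $x$.
We have $x(j)=1$, and \eqref{A.code} holds since $\sigma_k\subseteq t_n$.
For $l<k$ we have $\sigma_l\subseteq t_n$, so $e_{n_l}\not\prec e_n$ by the choice of $n_l$; this is \eqref{A.incoherent}.
Finally, \eqref{A.avoid} holds by the choice of $o$, as all strings in the address of $p$ have length less than $j$.
This completes the recursion.

For $x=\bigcup_k\sigma_k$, all the links $e_{n_k}$ are active.
So $g_x$ agrees with $f$ at the infinitely many roots $r_{n_k}$.
\end{proof}

The map $x\mapsto g_x$ is not continuous.
To compute the complexity of $\G$, we first determine how continuity can fail.
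Say that a sequence of reals $(x^\nu)_{\nu\in\N}$ \emph{escapes} if there are a root $r$ and points $p^\nu$ such that $(r,p^\nu)$ is active for $x^\nu$ and $\hgt(p^\nu)\to\infty$.

\begin{lemma}\label{l.escape}
If $x^\nu\to x$ in $2^\N$ and no subsequence of $(x^\nu)$ escapes, then $g_{x^\nu}\to g_x$ in $\Sym(\Omega)$.
\end{lemma}

\begin{proof}
Fix a root $r$.
Each real has at most one active link with root $r$.
As no subsequence escapes, only finitely many links with root $r$ are active for $x$ or for some $x^\nu$.
Whether a given link is active depends on finitely many bits, so for large $\nu$ the reals $x^\nu$ and $x$ have the same active links with root $r$.

Now fix $v\in\Omega$.
Only links whose roots have height at most $\hgt(v)$ can affect the value at $v$, and there are finitely many such roots.
For large $\nu$, the reals $x^\nu$ and $x$ have the same active links at these roots, these links have the same companions, and $c_{x^\nu}(v)=c_x(v)$.
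Hence $g_{x^\nu}(v)=g_x(v)$.
\end{proof}

The remaining point is that in a reduced word, the effects of several escaping sequences cannot cancel.

\begin{proof}[Proof of Theorem \ref{t.main}\eqref{main.def}]
Suppose $g_{x^\nu}\to h$ in $\Omega^\Omega$.
Passing to a subsequence, we may assume $x^\nu\to x$.
No subsequence escapes, since $g_{x^\nu}(r)$ is eventually constant for each root $r$.
So $h=g_x$ by Lemma \ref{l.escape}, and the set of generators is closed.

Next, fix a non-identity element of $\G$.
Write it as $W(g_{x_1},\dots,g_{x_k})$, where $\bar x=(x_1,\dots,x_k)$ is a tuple of distinct reals and
\[
W=X_{i_m}^{\eps_m}\cdots X_{i_1}^{\eps_1}
\]
is a reduced word in variables $X_1,\dots,X_k$.
We shall find a closed subset of $\G$ which contains this element and belongs to a fixed countable family.

Let $N$ settle $\bar x$.
Let $B$ be the finite set of points which can be reached from a point of height less than $N$ in at most $m$ steps over $\bar x$.
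Choose $M\geq N$ above the heights of all points of $B$.
Then choose $N'\geq M$ such that for each $i$, one of the following holds:
\begin{enumerate}[label=(\roman*),ref=\roman*]
\item\label{type.finite} no link with index at least $M$ is active for $x_i$;
\item\label{type.long} some link with index in $[M,N')$ is active for $x_i$.
\end{enumerate}
In case \eqref{type.long}, let $P_i$ be the set of all reals extending $x_i\res N'$.
In case \eqref{type.finite}, let $P_i$ be the set of reals which extend $x_i\res N'$ and have no active link of index at least $N'$.
Then $P=P_1\times\dots\times P_k$ is compact and contains $\bar x$.
Let
\[
K=\{W(g_{y_1},\dots,g_{y_k}):\bar y\in P\}\subseteq\G .
\]
Only countably many pairs $(W,P)$ arise in this way, so it suffices to prove that $K$ is closed.

We first record two properties of an arbitrary $\bar y\in P$.
The first is that $N$ settles $\bar y$.
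Indeed, $y_i$ and $x_i$ agree below $N'$ and have the same active links of index less than $N'$.
Moreover, if $x_i$ has no active link of index at least $N$, then we are in case \eqref{type.finite}, so neither has $y_i$.

The second is that $g_{y_i}^{\pm1}$ agrees with $g_{x_i}^{\pm1}$ on $B$.
The maps $c_{y_i}^{\pm1}$ and $c_{x_i}^{\pm1}$ agree there, and the common active links of index less than $N'$ have the same companions.
Active links of index at least $N'$ occur only in case \eqref{type.long}, where by \eqref{e.growth} their spans lie above $M$.
It follows that $B$ is also the set of points reachable from a point of height less than $N$ in at most $m$ steps over $\bar y$.

\medskip

Now suppose $\bar y^\nu\in P$ and
\[
h_\nu=W(g_{y_1^\nu},\dots,g_{y_k^\nu})\longrightarrow h\in\Omega^\Omega .
\]
Passing to a subsequence, we may assume that $\bar y^\nu\to\bar y\in P$ and, by Lemma \ref{l.escape}, that for each $i$ either $(y_i^\nu)_\nu$ escapes or $g_{y_i^\nu}\to g_{y_i}$.
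If the latter holds for every variable occurring in $W$, then $h=W(g_{y_1},\dots,g_{y_k})\in K$, as desired.

Otherwise let $l\leq m$ be greatest such that $(y^\nu_{i_l})_\nu$ escapes.
Let this be witnessed by links $(r,p^\nu)$, with companions $q^\nu,s^\nu$.
Let $v_0^\nu,\dots,v_m^\nu$ be the path of the reduced word $W(\bar y^\nu)$ determined by
\[
(v^\nu_{l-1},v^\nu_l)=
\begin{cases}
(r,p^\nu)&\text{if $\eps_l=1$,}\\
(s^\nu,q^\nu)&\text{if $\eps_l=-1$.}
\end{cases}
\]
In both cases the $l$-th step is principal, $\hgt(v^\nu_{l-1})\leq\hgt(r)+1$, and $\hgt(v^\nu_l)\to\infty$.

We claim that the points $v_0^\nu$ range over a finite set.
If one of $v_0^\nu,\dots,v_{l-1}^\nu$ has height less than $N$, then $v_0^\nu\in B$.
If not, follow the path backwards from $v_l^\nu$ to $v_0^\nu$.
The first step of this backward path has a principal reverse, so by Lemma \ref{l.persistence}\eqref{pers.c} none of its later steps is principal.
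By Lemma \ref{l.steps}\eqref{steps.a}, we get $\hgt(v_0^\nu)\leq\hgt(r)+m$.
This proves the claim.

Since $(h_\nu)$ converges pointwise, the points $v_m^\nu=h_\nu(v_0^\nu)$ also range over a finite set.
Let $\pi_\nu$ be the permutation given by the letters of $W(\bar y^\nu)$ in positions $l+1,\dots,m$.
By the choice of $l$, the sequence $(\pi_\nu)$ converges in the topological group $\Sym(\Omega)$, and hence so does $(\pi_\nu^{-1})$.
Thus the points $v_l^\nu=\pi_\nu^{-1}(v_m^\nu)$ range over a finite set, contradicting $\hgt(v_l^\nu)\to\infty$.
\end{proof}

\section{Lower bounds for the complexity of an mpg}\label{s.lower}

In this section we return to $S_\infty$ and prove Theorem \ref{t.lower}.
Both parts follow from one extension lemma, which generalizes \cite[Theorem~4.6]{mejak-schrittesser}.
Its proof rests on the principle that a path cannot continue through a freshly chosen value, familiar from the domain and range extension lemmas of \cite{zhang} and \cite[\S3]{fst}.

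\begin{lemma}[Extension]\label{l.extension}
Let $H\leq S_\infty$ be finitely periodic.
Suppose $H$ is the union of sets $H_0\subseteq H_1\subseteq\cdots$, with $\id\in H_0$, such that for each $i$ and each finite $F\subseteq\N$ there is $b\in\N$ with $h(b)\notin F$ for all $h\in H_i$.
Then $H$ is not an mpg.
\end{lemma}

\begin{proof}
We build a permutation $f$ by adding one pair at each stage $i\in\N$.
Let $a_i$ be the least number not yet in the domain of $f$ if $i$ is even, and the least number not yet in its range if $i$ is odd.
Put
\[
F_i=\{a_0,b_0,\dots,a_{i-1},b_{i-1},a_i\},
\]
and choose $b_i$ such that $h(b_i)\notin F_i$ for all $h\in H_i$.
In particular $b_i\notin F_i$.
Set $f(a_i)=b_i$ if $i$ is even, and $f(b_i)=a_i$ if $i$ is odd.
Then $f\in S_\infty$.

By cyclic reduction, each element of $\langle H,f\rangle$ is conjugate either to an element of $H$ or to a product
\[
w=h_mf^{\eps_m}\cdots h_1f^{\eps_1},
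\]
where $m\geq1$, $h_l\in H$, $\eps_l\in\{-1,1\}$, and $h_l\neq\id$ whenever $\eps_{l+1}=-\eps_l$ (subscripts are taken modulo $m$).
We show that every such $w$ is finitely periodic.
It follows that $\langle H,f\rangle$ is finitely periodic.
Taking $w=h^{-1}f$ for $h\in H$, it also follows that $f\notin H$.

The $b_i$ are distinct and $H$ is cofinitary.
So we can choose $i_0$ such that all $h_l^{\pm1}$ belong to $H_{i_0}$, and no $h_l\neq\id$ fixes any $b_i$ with $i\geq i_0$.
Let $O$ be a finite orbit of $w$, and follow the periodic path obtained by applying the factors of $w$ repeatedly to a point of $O$.
Each application of $f^{\pm1}$ uses the pair added at some stage.
Let $i$ be the greatest stage which occurs.

Suppose $i\geq i_0$.
Traversing the path backwards if necessary, we may assume that some application of $f^{\pm1}$ leads from $a_i$ to $b_i$.
It is followed by some $h\in\{h_l^{\pm1}:1\leq l\leq m\}$, and then by another application of $f^{\pm1}$.
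By the maximality of $i$ we have $h(b_i)\in F_i\cup\{b_i\}$.
The choice of $b_i$ gives $h(b_i)=b_i$, and the choice of $i_0$ gives $h=\id$.
The only pair of stage at most $i$ which contains $b_i$ is that of stage $i$.
So the second application of $f^{\pm1}$ leads back to $a_i$, and its exponent is opposite to that of the first.
This contradicts the form of $w$.

Thus $i<i_0$.
Since $f^{\eps_1}$ is applied to every point of $O$ along the path, we get $O\subseteq F_{i_0}$.
As $i_0$ does not depend on $O$, the permutation $w$ is finitely periodic.
\end{proof}

Recall that $H\leq S_\infty$ is \emph{oligomorphic} if it has finitely many orbits on $\N^k$ for every $k$.
We use two standard facts from model theory, consequences of the Ryll-Nardzewski theorem and of the Ehrenfeucht--Mostowski theorem respectively (see \cite{hodges}).

\begin{fact}\label{f.categorical}
A closed oligomorphic subgroup of $S_\infty$ is the automorphism group of an $\omega$-categorical structure on $\N$ in a countable language.
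\end{fact}

\begin{fact}\label{f.EM}
A theory in a countable language which has an infinite model has a countable model with a non-trivial automorphism.
\end{fact}

\begin{proof}[Proof of Theorem \ref{t.lower}]
Let $H$ be finitely periodic.
First suppose $H\subseteq\bigcup_iK_i$, where $K_0\subseteq K_1\subseteq\cdots$ are compact subsets of $\N^\N$ and $\id\in K_0$.
Let $H_i=\{h\in H:h^{-1}\in K_i\}$.
For finite $F$, the set $\bigcup_{h\in H_i}h^{-1}[F]$ is finite, so Lemma \ref{l.extension} shows that $H$ is not an mpg.

Now suppose $H$ is $G_\delta$.
Then $H$ is closed, as is every $G_\delta$ subgroup of a Polish group (see \cite[\S9]{kechris}).
We claim that $H$ is not oligomorphic.
Otherwise $H=\Aut(\mathcal M)$ for a structure $\mathcal M$ as in Fact \ref{f.categorical}.
Applying Fact \ref{f.EM} to the elementary diagram of $\mathcal M$, we obtain a countable elementary extension $\mathcal M'$ with a non-trivial automorphism which fixes $\mathcal M$ pointwise.
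Since $\mathcal M'\cong\mathcal M$, some non-identity element of $H$ has infinitely many fixed points, which is impossible.

If the pointwise stabilizer of every finite set had finitely many orbits on $\N$, induction on $k$ would show that $H$ has finitely many orbits on each $\N^k$.
So there is a finite set whose pointwise stabilizer $J\leq H$ has infinitely many orbits on $\N$.
As $J$ has countable index in $H$, we can write $H=\bigcup_{l\in\N}\gamma_lJ$ with $\gamma_0=\id$.
Let $H_i=\bigcup_{l\leq i}\gamma_lJ$.
For finite $F$, the set $\bigcup_{h\in H_i}h^{-1}[F]$ is a union of finitely many $J$-orbits, so it is not all of $\N$.
Again Lemma \ref{l.extension} shows that $H$ is not an mpg.
\end{proof}

\section{Questions}\label{s.questions}

The proof of Lemma \ref{l.periodic} depends on the forest, and a group given in advance need not respect any such structure.

\begin{question}
Is every countable finitely periodic group contained in a Borel mpg?
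\end{question}

Our construction places no bound on the number of infinite orbits of an element.

\begin{question}
Is there a Borel mcg in which every non-identity element has only finitely many orbits altogether?
\end{question}

Finally, we obtained maximality by producing fixed points, although finite orbits of any sizes would have been enough.

\begin{question}
Is there a Borel mpg which is not an mcg?
\end{question}

\end{document}
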